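\documentclass[11pt]{article}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bz}{\mathbf z}
\newcommand{\tHT}{\hat\tau_{\mathrm{HT}}}
\newcommand{\tsp}{\hat\tau_{\mathrm{split}}}
\newcommand{\tnet}{\hat\tau_{\mathrm{net}}}

\begin{document}
\title{Pivotal Graph Cluster Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randomized graph cluster randomization (RGCR) estimates the global average treatment effect (GATE) under network interference by assigning treatment to the clusters of a random partition. For $n$ nodes with responses in $[0,\bar Y]$, maximum degree $d$ and restricted growth coefficient $\kappa$, Ugander and Yin bounded its variance by $O(\bar Y^2d^2\kappa^4/n)$. Later designs based on conflict graphs reach the order $\bar Y^2d\kappa/n$.

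We find the optimal bound, constant included. We propose an RGCR design based on pivotal sampling, and an unbiased estimator whose variance has a closed form on every graph. The variance is at most $\bar Y^2\bar b/n$, where $\bar b\le\kappa(d+1)$ is the average size of a two-hop ball. On any graph whose components have diameter at most two, no design and unbiased estimator have a smaller worst case. Biased estimators do not improve the leading term for any $1\le\kappa\le d$. If each node must be treated with probability $p$, the optimal unbiased rate is $\bar Y^2d\,(\kappa+1/p+1/(1-p))/n$.

We also analyze the original procedure, 1-hop-max clustering with independent randomization and the Horvitz--Thompson estimator. Its worst-case variance has order $\bar Y^2d^2\min\{\kappa^2,d\}/n$, up to a factor $\log^2d$ when $\kappa>\sqrt d$.
\end{abstract}

\section{Introduction}

When the units of an experiment influence one another through a network, the usual target of an A/B test is the global average treatment effect (GATE),
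\[
\tau=\frac1n\sum_{i=1}^n\bigl(Y_i(\one)-Y_i(\zero)\bigr),
\]
where $Y_i(\bz)$ is the response of node $i$ to the assignment $\bz\in\{0,1\}^n$. Under neighborhood interference, a node reveals one of these two responses only if it and all of its neighbors receive the same treatment. A good design makes such events frequent and keeps them weakly dependent.

Graph cluster randomization (GCR) \cite{ukbk} does so by randomizing the clusters of a fixed partition. Ugander and Yin \cite{uy} randomize the partition as well, and call the result randomized graph cluster randomization (RGCR). Suppose that responses lie in $[0,\bar Y]$, that the graph has maximum degree $d$ and restricted growth coefficient $\kappa$, and that clusters are treated with probability $p$. Their main theorem states that under 1-hop-max clustering the Horvitz--Thompson (HT) estimator satisfies
\begin{equation}\label{eq:uy}
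\Var[\tHT]\le\frac{2\bar Y^2}{n}\,(d+1)^2\kappa^4\Bigl(\frac1p+\frac1{1-p}\Bigr).
\end{equation}
A weighted variant replaces one factor $(d+1)\kappa$ by $\lambda^*$, the spectral radius of the two-hop graph.

In this work we determine the best bound of this kind that any design and estimator can achieve. It is attained by an RGCR design that we call the \emph{pivotal split}. The idea is to give each of the $2n$ responses in $\tau$ one unit of mass. Whenever two responses cannot be observed together, they stake their masses in a fair bet and the winner takes both. The survivors can all be observed at once, and their masses are the weights of the estimator. Two responses that never meet in a bet end up with exactly uncorrelated weights, however many opponents they share.

\xhdr{Conflict graphs and minimax theory}
The closest earlier work is the Conflict Graph Design of Kandiros, Pipis, Daskalakis and Harshaw \cite{cgd}. With a modified HT estimator it has variance $O(\lambda^*/n)$ under a second moment condition, which already gives the order $\kappa d/n$. Kandiros, Harshaw and S\"avje \cite{khs} prove minimax lower bounds, improve the upper bound by allowing bias, and show that stronger moment conditions tolerate more degree heterogeneity. We take from them the conflict graph whose vertices are responses. Karwa and Airoldi \cite{ka} show that GCR attains the minimax rate $(\bar d+1)/n$, with $\bar d$ the average degree, when $\kappa$ is regarded as a constant. They also study treatment budgets in that regime.

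These results for networks hold up to constant factors. Sharp constants are known for survey sampling \cite{al} and for experiments without interference \cite{hull,ka,sdt}, and our minimax lower bounds adapt that line of argument. Our main contribution is a construction that meets the sharp constant on arbitrary graphs.

\xhdr{Pivotal sampling}
The fair bet is the basic step of the pivotal method of Deville and Till\'e \cite{dt}, which Grafstr\"om, Lundstr\"om and Schelin \cite{gls} apply to nearby units in spatial surveys. We run it along the edges of a conflict graph, with no cap on the masses. It can also be seen as a randomized form of the mass shifting of Motzkin and Straus \cite{ms}.

\xhdr{Bounds on the variance}
Let $B_2(i)$ be the two-hop ball at $i$, and let $\bar b$ be the average size of these balls. Our main result is that on every graph
\begin{equation}\label{eq:main}
\Var[\tsp]=\frac1{n^2}\sum_{i}\sum_{j\in B_2(i)}\bigl(Y_i(\one)+Y_j(\zero)-\bar Y\bigr)^2
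\le\frac{\bar Y^2\,\bar b}{n}\le\frac{\bar Y^2\kappa(\bar d+1)}{n},
\end{equation}
and that the constant $1$ cannot be lowered. A companion design, the \emph{pivotal 3-net}, covers every $p$ and both independent and complete randomization. It replaces the factor $2(d+1)^2\kappa^4$ in \eqref{eq:uy} by $\bar b$. Both designs use sequential inverse probability weights in place of the HT weights.

We also improve \eqref{eq:uy} with no change of design or estimator. Under independent randomization, $d^2\kappa^4$ can be replaced by $d^2\min\{\kappa^2,d\log^2d\}$, and this is tight apart from the logarithms. When $\kappa$ is of order $d$, as in the social networks measured in \cite{uy}, the exponent of $d$ is therefore $6$ in \eqref{eq:uy}, $3$ in the true worst case of that procedure, and $2$ at the optimum.

\xhdr{Paper roadmap}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:design} defines the pivotal designs. Section~\ref{sec:theory} gives the upper and lower bounds, and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in Appendix~\ref{app:proofs}.

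\section{Preliminaries}\label{sec:prelim}

\subsection{Networks and growth rates}

Let $G=(V,E)$ be an undirected graph on $n$ nodes. We write $B_r(i)$ for the set of nodes within distance $r$ of $i$, and $B_r(S)=\bigcup_{i\in S}B_r(i)$. Put $b_i=|B_2(i)|$ and $\bar b=\frac1n\sum_ib_i$. Let $\lambda^*$ be the largest eigenvalue of the $0/1$ matrix that indicates $j\in B_2(i)$.

For $1\le\kappa\le d$, let $\mathcal G(n,d,\kappa)$ be the class of $n$-node graphs with degrees at most $d$ that satisfy the restricted growth condition
\[
|B_{r+1}(i)|\le\kappa|B_r(i)|\qquad\text{for all }i\in V\text{ and }r\ge1.
\]
In this class $\bar b\le\kappa(\bar d+1)$ and $\bar b\le\lambda^*\le\kappa(d+1)$. The gap between $\bar b$ and $\lambda^*$ can be large: a star on $\sqrt n$ nodes, with all other nodes isolated, has $\bar b\le2$ and $\lambda^*=\sqrt n$. We abbreviate $\Delta=d+1$ and $q=1-p$, where $0<p<1$.

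\subsection{GATE estimation under exposure models}

As in \cite{uy}, responses are fixed, and $Y_i(\bz)$ depends only on the coordinates of $\bz$ in $B_1(i)$. For $z\in\{0,1\}$, node $i$ is \emph{exposed to $z$} if the random assignment $\bZ$ equals $z$ throughout $B_1(i)$. We denote this event by $E_i^z$. The HT estimator \cite{as} is
\[
\tHT=\frac1n\sum_i\Bigl(\frac{\mathbb I[E_i^1]\,Y_i(\one)}{\PP[E_i^1]}-\frac{\mathbb I[E_i^0]\,Y_i(\zero)}{\PP[E_i^0]}\Bigr).
\]
More generally, a \emph{procedure} draws a random element $\omega$ whose law may depend on $G$ but not on the responses. It assigns $\bZ=\bZ(\omega)$ and reports a function $\hat\tau$ of $\omega$ and the observed responses. It is \emph{unbiased} if $\E[\hat\tau]=\tau$ for all responses in $[0,\bar Y]$.

\subsection{Randomized graph cluster randomization}

An RGCR design draws a partition of $V$ and then treats each cluster with probability $p$. Under \emph{independent randomization} the clusters are assigned independently. Under \emph{complete randomization} they are grouped into strata, and a uniformly random fraction $p$ of each stratum is treated. In both cases, given the partition, the treatments of two distinct clusters have nonpositive covariance.

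In \emph{1-hop-max} clustering the nodes are ranked uniformly at random. The \emph{center} of $v$ is the top-ranked node of $B_1(v)$, and nodes with the same center form a cluster. If $i$ ranks first in $B_2(i)$, then $B_1(i)$ lies in one cluster. Hence, as observed in \cite{uy},
\begin{equation}\label{eq:prob}
\PP[E_i^1]\ge p/b_i,\qquad \PP[E_i^0]\ge q/b_i.
\end{equation}

\section{Pivotal Graph Cluster Randomization}\label{sec:design}

Our designs are built from one routine.

\begin{quote}
\textbf{Algorithm 1 (pivotal selection).}\\
\emph{Input:} a simple graph $H$ and masses $w_v\ge0$ on its vertices.
\begin{enumerate}
\item Set $M_v\gets w_v$ for every vertex $v$.
\item Visit each edge $uv$ once, in any fixed order. If $M_uM_v>0$, replace $(M_u,M_v)$ by $(M_u+M_v,0)$ with probability $M_u/(M_u+M_v)$, and by $(0,M_u+M_v)$ otherwise.
\item Return $M$.
\end{enumerate}
\end{quote}

A zero mass stays zero, so the vertices with $M_v>0$ form an independent set of $H$.

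\xhdr{Design}
The \emph{pivotal split} uses the conflict graph $\Gamma$ on $V\times\{0,1\}$, in which $(i,1)$ is joined to $(j,0)$ whenever $j\in B_2(i)$. Run Algorithm~1 on $\Gamma$ with unit masses, and let
\[
C=B_1\bigl(\{i:M_{i,1}>0\}\bigr).
\]
If $M_{j,0}>0$, then $B_1(j)$ is disjoint from $C$. The clusters are $C$ and $V\setminus C$, one of which may be empty, and we assign them by complete randomization with $p=1/2$. If $C$ is treated, put $x_{i,z}=M_{i,z}$. Otherwise put $x_{i,z}=M_{i,1-z}$. In either case, $x_{i,z}>0$ implies that $i$ is exposed to $z$.

The \emph{pivotal 3-net} runs Algorithm~1 with unit masses on the graph that joins distinct nodes of $V$ at distance at most two. The survivors are at pairwise distance at least three. Extend them to a maximal set of seeds with this property, and assign every node to a nearest seed. The result is a 3-net clustering as in \cite{ukbk,uy}, in which the cluster of a seed $i$ contains $B_1(i)$. Clusters are then assigned by independent or complete randomization, with any $p$.

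\xhdr{Analysis}
With a centering constant $c$ chosen in advance, the estimators for the two designs are
\begin{equation}\label{eq:est}
\tsp=\frac1n\sum_i(x_{i,1}-x_{i,0})\bigl(Y_i(\bZ)-c\bigr),\qquad
\tnet=\frac1n\sum_iM_i\Bigl(\frac{Z_i}{p}-\frac{1-Z_i}{q}\Bigr)Y_i(\bZ).
\end{equation}
Winning a bet multiplies a mass by the reciprocal of the conditional probability of winning. The masses are thus inverse probability weights, accumulated one step at a time. They are computed in one pass over at most $n\bar b$ edges, and no exposure probability has to be estimated.

\section{Theoretical properties}\label{sec:theory}

Table~\ref{tab:summary} collects the results of this section.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
design & estimator & bound on $n\Var[\hat\tau]/\bar Y^2$ & source & sharpness\\
\midrule
1-hop-max & HT & $2\Delta^2\kappa^4/(pq)$ & \cite{uy} & \\
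conflict graph & modified HT & $O(\lambda^*)$ & \cite{cgd} & \\
\midrule
pivotal split & \eqref{eq:est} & $\bar b$ & Thm.~\ref{thm:main} & optimal constant\\
pivotal 3-net & \eqref{eq:est} & $\bar b/(pq)$ & Thm.~\ref{thm:net} & optimal order, $p$ fixed\\
thinned pivotal & \eqref{eq:est} & $\bar b+\Delta/(4pq)$ & Thm.~\ref{thm:p} & factor $2+o(1)$\\
1-hop-max & HT & $\Delta^2\kappa^2/(pq)$ & Thm.~\ref{thm:hop} & tight order, $\kappa\le\sqrt d$\\
1-hop-max & HT & $C_p\Delta^3\log^2\Delta$ & Thm.~\ref{thm:hop} & up to $\log^2d$, $\kappa>\sqrt d$\\
\bottomrule
\end{tabular}
\caption{Variance bounds for responses in $[0,\bar Y]$. Sharpness refers to the worst case over $\mathcal G(n,d,\kappa)$. In the last two rows it refers to that procedure alone.}
\label{tab:summary}
\end{table}

\subsection{Variance of the pivotal estimators}

The covariance matrix of the final masses is exactly a graph Laplacian.

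\begin{lemma}\label{lem:lap}
The output of Algorithm~1 satisfies $\E[M_v]=w_v$ and, for every real vector $f$,
\[
\Var\Bigl[\sum_vf_vM_v\Bigr]=\sum_{uv\in E(H)}w_uw_v(f_u-f_v)^2 .
\]
\end{lemma}

\begin{proof}
Every bet is fair, so each mass is a martingale. Let $u\ne v$. If $uv$ is not an edge, no step changes both $M_u$ and $M_v$. Their product is then also a martingale, and their final covariance is $0$. If $uv$ is an edge, the final product is $0$, and the covariance is $-w_uw_v$. The total mass is constant, so each row of the covariance matrix sums to zero. Hence $\Var[M_u]=\sum_{v:\,uv\in E(H)}w_uw_v$, and the formula follows.
\end{proof}

\begin{theorem}\label{thm:main}
On every graph and for all real responses, the pivotal split has $\E[\tsp]=\tau$ and
\[
\Var[\tsp]=\frac1{n^2}\sum_i\sum_{j\in B_2(i)}\bigl(Y_i(\one)+Y_j(\zero)-2c\bigr)^2 .
\]
If responses lie in $[0,\bar Y]$ and $c=\bar Y/2$, then $\Var[\tsp]\le\bar Y^2\bar b/n$.
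\end{theorem}

\begin{proof}
Put $f_{i,1}=Y_i(\one)-c$ and $f_{i,0}=c-Y_i(\zero)$. Since a positive weight implies exposure, $n\tsp=\sum_vf_vx_v$. Exchanging $(i,0)$ and $(i,1)$ for all $i$ is an automorphism of $\Gamma$. So, given which cluster is treated, $x$ has the same mean and covariance as $M$. Lemma~\ref{lem:lap} now gives the mean and the variance. For the last claim, each of the $n\bar b$ squares is at most $\bar Y^2$.
\end{proof}

For bounded responses the variance therefore vanishes whenever $\bar b=o(n)$. This holds if $d=o(n^{1/2})$, with no growth condition, whereas \eqref{eq:uy} needs $d=o(n^{1/6})$ when $\kappa$ is of order $d$.

Unbounded responses can be handled with the spectral weights of \cite{uy}. Taking a Perron vector on each component gives $w_i>0$ with $\sum_{j\in B_2(i)}w_j\le\lambda^*w_i$. Start both copies of node $i$ with mass $w_i$, divide their final masses by $w_i$, and take $c=0$.

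\begin{theorem}\label{thm:spectral}
The spectral-weighted pivotal split has $\E[\tsp]=\tau$ and
\[
\Var[\tsp]\le\frac{2\lambda^*}{n}\cdot\frac1n\sum_i\bigl(Y_i(\one)^2+Y_i(\zero)^2\bigr).
\]
\end{theorem}

\begin{proof}
The preceding argument gives the mean, and
\[
n^2\Var[\tsp]=\sum_i\sum_{j\in B_2(i)}w_iw_j\Bigl(\frac{Y_i(\one)}{w_i}+\frac{Y_j(\zero)}{w_j}\Bigr)^2
\le2\sum_i\sum_{j\in B_2(i)}\Bigl(\frac{w_j}{w_i}Y_i(\one)^2+\frac{w_i}{w_j}Y_j(\zero)^2\Bigr).
\]
Sum the first term over $j$ and the second over $i$.
\end{proof}

The next result has the same scope as \eqref{eq:uy}.

\begin{theorem}\label{thm:net}
For responses in $[0,\bar Y]$, any $p$, and either independent or complete randomization, the pivotal 3-net has $\E[\tnet]=\tau$ and
\[
\Var[\tnet]\le\frac{\bar Y^2\,\bar b}{n}\Bigl(\frac1p+\frac1{1-p}\Bigr).
\]
\end{theorem}

\subsection{Optimality}

In a component of diameter at most two, any two 1-balls intersect. No assignment can then expose one of its nodes to treatment and another to control, so the component can be made to behave like a single unit. These graphs turn out to be the worst case.

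\begin{theorem}\label{thm:lower}
Let responses range over $[0,\bar Y]$.
\begin{enumerate}
\item[(a)] If every component of $G$ has diameter at most two, then every unbiased procedure has variance at least $\bar Y^2\bar b/n$ for some responses.
\item[(b)] If $d\to\infty$ and $n/(\kappa d)\to\infty$, with $1\le\kappa\le d$ otherwise arbitrary, then
\[
\max_{G\in\mathcal G(n,d,\kappa)}\ \inf_{\text{procedures}}\ \sup_{\text{responses}}\ \E\bigl[(\hat\tau-\tau)^2\bigr]=(1+o(1))\,\frac{\bar Y^2\kappa d}{n}.
\]
The infimum includes biased procedures.
\end{enumerate}
\end{theorem}

By (a), the bound $\bar Y^2\kappa(d+1)/n$ is exactly optimal among unbiased procedures on any disjoint union of $d$-regular graphs of diameter at most two with $\kappa(d+1)$ nodes each. Cliques are an example with $\kappa=1$. Replacing the nodes of the Petersen graph by equal cliques gives an example with $\kappa=5/2$. Applying (a) to equal cliques, with responses shifted to $[-1,1]$, shows that the constant $2$ in Theorem~\ref{thm:spectral} is also optimal.

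\subsection{Unequal treatment probabilities}

In \eqref{eq:uy} and in Theorem~\ref{thm:net}, the factor $1/p$ multiplies the growth coefficient. If we require only that each node be treated with probability $p$, the two costs add.

\begin{theorem}\label{thm:p}
Let responses range over $[0,\bar Y]$. On every graph with degrees at most $d$, there is an unbiased procedure with $\PP[Z_i=1]=p$ for all $i$ and
\[
\Var[\hat\tau]\le\frac{\bar Y^2}{n}\Bigl(\bar b+\frac{d+1}{4pq}\Bigr).
\]
Conversely, in the limit of Theorem~\ref{thm:lower}(b), there is a graph in $\mathcal G(n,d,\kappa)$ on which every unbiased procedure with these marginals has worst-case variance at least
\[
\Bigl(\frac12-o(1)\Bigr)\frac{\bar Y^2}{n}\Bigl(\kappa d+\frac{d}{4pq}\Bigr).
\]
\end{theorem}

\subsection{The HT estimator under 1-hop-max}

We now return to the procedure of \cite{uy}. The next theorem shows how much of the gap between \eqref{eq:uy} and \eqref{eq:main} a better analysis can close.

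\begin{theorem}\label{thm:hop}
Consider unweighted 1-hop-max clustering with independent randomization, and responses in $[0,\bar Y]$. There are positive constants $C_p,c_p,\kappa_p$, depending only on $p$, such that:
\begin{enumerate}
\item[(a)] every $G\in\mathcal G(n,d,\kappa)$ has $\Var[\tHT]\le\bar Y^2\Delta^2\kappa^2/(npq)$;
\item[(b)] every $G\in\mathcal G(n,d,\kappa)$ has $\Var[\tHT]\le C_p\bar Y^2\Delta^3(\log\Delta)^2/n$;
\item[(c)] if $\kappa_p\le\kappa\le d$ and $n\ge\kappa d$, then some $G\in\mathcal G(n,d,\kappa)$ and some responses have
$\Var[\tHT]\ge c_p\bar Y^2d^2\min\{\kappa^2,d\}/n$.
\end{enumerate}
\end{theorem}

The graph in (c) has a hub that is rarely ranked first. When it is, a constant fraction of its component can be exposed at once, and each of these nodes carries a large HT weight. The pivotal estimators avoid this because they give no weight to incidental exposures.

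\section{Conclusion}\label{sec:conclusion}

Pivotal selection gives an RGCR design with a closed-form variance on every graph and the optimal worst-case guarantee $\bar Y^2\bar b/n$. The optimality is over each class $\mathcal G(n,d,\kappa)$, and on each graph whose components have diameter at most two. We do not claim it for every individual graph. We leave open whether the logarithms in Theorem~\ref{thm:hop}(b) can be removed, and whether some design brings the unmodified HT estimator down to the order $\kappa d/n$.

\appendix
\section{Proofs}\label{app:proofs}

By scaling, we take $\bar Y=1$ throughout.

\subsection*{Proof of Theorem~\ref{thm:net}}

\begin{proof}
Put $\tau_i=Y_i(\one)-Y_i(\zero)$ and $h_i=Y_i(\one)/p+Y_i(\zero)/q\ge0$. Every survivor $i$ is exposed to $Z_i$, so
\[
n\tnet=\sum_iM_i\tau_i+\sum_iM_ih_i(Z_i-p).
\]
Condition on $M$ and the clustering. The survivors lie in distinct clusters, so the second sum has mean zero and variance at most $pq\sum_iM_i^2h_i^2$. Lemma~\ref{lem:lap} gives $\E[M_i]=1$, $\E[M_i^2]=b_i$, and the variance of the first sum. Hence $\tnet$ is unbiased and
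\[
n^2\Var[\tnet]\le\frac12\sum_i\sum_{j\in B_2(i)}\bigl[pqh_i^2+pqh_j^2+(\tau_i-\tau_j)^2\bigr].
\]
It suffices to bound each bracket by $2/(pq)$. The bracket is convex in the four responses, so we may assume that they lie in $\{0,1\}$. It equals
\[
\frac{Y_i(\one)^2+Y_j(\one)^2}{p}+\frac{Y_i(\zero)^2+Y_j(\zero)^2}{q}-2\tau_i\tau_j .
\]
If $\tau_i\tau_j\ge0$, this is at most $2/p+2/q=2/(pq)$. Otherwise $\{\tau_i,\tau_j\}=\{1,-1\}$, and it equals $1/(pq)+2\le2/(pq)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lower}}

Let $G$ have components $V_1,\dots,V_m$ of diameter at most two, with sizes $n_1,\dots,n_m$. Then $\sum_\ell n_\ell^2=n\bar b$. Give component $\ell$ two bits $(\alpha_\ell,\beta_\ell)$. Let each of its nodes respond with $\alpha_\ell$ when exposed to treatment, $\beta_\ell$ when exposed to control, and $0$ otherwise. Then $\tau=\frac1n\sum_\ell n_\ell(\alpha_\ell-\beta_\ell)$.

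Call $\alpha_\ell$ \emph{revealed} if some node of $V_\ell$ is exposed to treatment, and call $\beta_\ell$ revealed otherwise. Which bit is revealed depends only on $\omega$. Since the two exposures cannot both occur in one component, $\hat\tau$ is a function of $\omega$ and the $m$ revealed bits.

\begin{lemma}\label{lem:cr}
Let $P_\ell$ be the probability that $\alpha_\ell$ is revealed, and let $0<\gamma<1$. For every unbiased procedure, some choice of bits gives
\[
\Var[\hat\tau]\ge\frac{\bar b^{\,2}}{4\sum_\ell n_\ell^2\bigl[(1-\gamma)^2P_\ell+\gamma^2(1-P_\ell)\bigr]} .
\]
\end{lemma}

\begin{proof}
We may assume that all variances are finite. For small $\delta\ge0$, draw the pairs $(\alpha_\ell,\beta_\ell)$ independently, equal to $(1,0)$, $(1,1)$ and $(0,0)$ with probabilities
\[
\delta n_\ell,\qquad \tfrac12-\gamma\delta n_\ell,\qquad \tfrac12-(1-\gamma)\delta n_\ell .
\]
Unbiasedness gives $\E_\delta[\hat\tau]=\E_\delta[\tau]=\delta\bar b$. Put $\epsilon_\ell=2(1-\gamma)(2\alpha_\ell-1)$ if $\alpha_\ell$ is revealed, and $\epsilon_\ell=-2\gamma(2\beta_\ell-1)$ otherwise. Given $\omega$, the likelihood ratio of the revealed bits with respect to $\delta=0$ is $\prod_\ell(1+\delta n_\ell\epsilon_\ell)$. Comparing the coefficients of $\delta$ yields
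\[
\bar b=\E_0\Bigl[\hat\tau\sum_\ell n_\ell\epsilon_\ell\Bigr].
\]
When $\delta=0$, the $\epsilon_\ell$ are independent and centered given $\omega$. So $\E_0[(\sum_\ell n_\ell\epsilon_\ell)^2]$ is the denominator in the statement, and Cauchy--Schwarz gives the stated lower bound for $\E_0[\hat\tau^2]$. Finally, $\tau=0$ almost surely when $\delta=0$, so $\E_0[\hat\tau^2]$ is an average of variances over choices of bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Part (a) is Lemma~\ref{lem:cr} with $\gamma=1/2$. The upper bound in (b) follows from Theorem~\ref{thm:main}. We prove the lower bound in two steps.

\emph{Biased procedures.} Suppose that the $m$ components have equal size. Draw $\theta\sim\mathrm{Beta}(s,s)$ with $s=\sqrt m$, and put $\delta=2\theta-1$. Given $\delta$, draw the pairs independently. Each is $(1,1)$ or $(0,0)$ with probability $(1-|\delta|)/2$ apiece, and otherwise is $(1,0)$ if $\delta>0$ and $(0,1)$ if $\delta<0$. Both $\alpha_\ell$ and $1-\beta_\ell$ are then Bernoulli$(\theta)$. So, whatever $\omega$ is, the revealed bits amount to $m$ independent Bernoulli$(\theta)$ variables. The beta--binomial Bayes risk gives
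\[
\E[(\hat\tau-\delta)^2]\ge\frac{2s}{(2s+1)(2s+m)}=\frac{1-o(1)}m \qquad(m\to\infty).
\]
Also $\E[(\tau-\delta)^2]\le\E|\delta|/m\le(2s+1)^{-1/2}/m=o(1/m)$. The triangle inequality in $L^2$ gives $\E[(\hat\tau-\tau)^2]\ge(1-o(1))/m$.

\emph{The graphs.} We find an integer $N$ with $(1-o(1))\kappa d\le N\le\kappa d$, and a set $S\subseteq\mathbb Z_N$ with $|S|=d$ and $S-S=\mathbb Z_N$.

If $\kappa\le d/9$, let $N=\lfloor\kappa d\rfloor$ and $t=\lceil\sqrt N\rceil$. The set $\{0,-1,\dots,-(t-1)\}\cup\{0,t,\dots,(t-1)t\}$ has at most $2t-1\le d$ elements, and its differences cover $\mathbb Z_N$.

If $\kappa>d/9$, let $t$ be the largest prime with $N=t^2+t+1\le\kappa d$. The prime number theorem gives $N=(1-o(1))\kappa d$. By Singer's theorem \cite{singer}, $\mathbb Z_N$ has a subset of size $t+1\le d$ whose differences cover $\mathbb Z_N$.

In both cases, add arbitrary elements until $|S|=d$. Join distinct $i,j\in\mathbb Z_N$ when $i+j\in S$. Degrees are at most $d$, and $B_1(i)\supseteq S-i$. Any two sets $S-i$ and $S-j$ intersect, so the diameter is at most two. The growth condition holds because $N\le\kappa d\le\kappa|B_1(i)|$.

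Take $m=\lfloor n/N\rfloor$ disjoint copies of this graph, and let the remaining nodes be isolated with zero responses. Then $m\to\infty$ and $mN/n\to1$. By the first step, the worst-case risk is at least $(1-o(1))/m=(1-o(1))\kappa d/n$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:p}}

\begin{proof}
Put $\rho_1=p/\Delta$ and $\rho_0=q/\Delta$. Independently for each $(i,z)$, let $w_{i,z}=1/\rho_z$ with probability $\rho_z$, and $w_{i,z}=0$ otherwise. Run Algorithm~1 on $\Gamma$ from these masses. Whenever $M_{i,z}>0$, assign $z$ to all of $B_1(i)$. These requirements are compatible, because the survivors are independent in $\Gamma$.

By a union bound, a node $v$ is forced into treatment with some probability $s_v\le p$, and into control with some probability $t_v\le q$. When $v$ is not forced, treat it with probability $(p-s_v)/(1-s_v-t_v)\in[0,1]$. Then $\PP[Z_v=1]=p$.

Use the first estimator in \eqref{eq:est} with $x=M$ and $c=1/2$, and define $f$ as in the proof of Theorem~\ref{thm:main}. The initial masses are independent with mean one. Applying Lemma~\ref{lem:lap} conditionally on them shows that the estimator is unbiased, with
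\[
n^2\Var[\hat\tau]=\sum_{uv\in E(\Gamma)}(f_u-f_v)^2+\sum_vf_v^2\Var[w_v]
\le n\bar b+\frac n4\Bigl(\frac\Delta p+\frac\Delta q\Bigr).
\]

For the converse, assume by symmetry that $p\le1/2$. Take $\lfloor n/\Delta\rfloor$ disjoint cliques of size $\Delta$, and leave the other nodes isolated. Revealing $\alpha_\ell$ requires treating all of $V_\ell$, so $P_\ell\le p$. Lemma~\ref{lem:cr} with $\gamma=p$ gives the lower bound $\bar b/(4pqn)=(1-o(1))d/(4pqn)$. Theorem~\ref{thm:lower}(b) gives $(1-o(1))\kappa d/n$ on another graph. The larger of these two bounds is at least their average.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:hop}}

Give each node $u$ a clock $T_u\sim\mathrm{Exp}(1)$ and a coin $\sigma_u\sim\mathrm{Bernoulli}(p)$, all independent. When the clock of $u$ rings, $u$ \emph{claims} every unclaimed node of $B_1(u)$, becomes its center, and assigns it $\sigma_u$. This is 1-hop-max with independent randomization.

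For a fixed set of nodes, let $R_t$ be the part that is still unclaimed at time $t$. No clock in $B_1(R_t)$ has rung, and $R_t$ shrinks exactly when one of them does. So $R_t$ is a Markov jump process with exit rate $|B_1(R_t)|$. Each jump is caused by a uniformly random node of $B_1(R_t)$, whose coin is independent of the past. We call this the \emph{claiming process} of the set. We write $E_k=E_k^1$ and $\pi_k=\PP[E_k]$.

\begin{proof}[Proof of (a)]
We use the variance drop inequality (see \cite{mb}) and include its proof. Write $n\tHT=\sum_jF_j$, where $F_j$ is the term of node $j$. It depends only on the clocks and coins in $B_2(j)$, and \eqref{eq:prob} gives $\E[F_j^2]\le b_j/(pq)$.

Reveal the pairs $(T_u,\sigma_u)$ in a fixed order, and let $D_{uj}$ be the increment of the Doob martingale of $F_j$ at $u$. It vanishes unless $j\in B_2(u)$. By orthogonality of increments and Cauchy--Schwarz,
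\[
\Var\Bigl[\sum_jF_j\Bigr]=\sum_u\E\Bigl[\Bigl(\sum_{j\in B_2(u)}D_{uj}\Bigr)^2\Bigr]
\le\kappa\Delta\sum_j\Var[F_j]\le\frac{n\kappa^2\Delta^2}{pq}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
The variance of a difference is at most twice the sum of the variances, and the two arms are symmetric under $p\leftrightarrow q$. So it suffices to consider the treatment arm. Its variance is $n^{-2}\sum_{j,k}Y_j(\one)Y_k(\one)(\PP[E_k\mid E_j]-\pi_k)/\pi_k$, and $E_k$ is independent of $E_j$ unless $k\in B_4(j)$. We therefore fix $j$ and show that
\begin{equation}\label{eq:row}
\sum_{k\in B_4(j)}\frac{(\PP[E_k\mid E_j]-\pi_k)_+}{\pi_k}\le C_p'\,\Delta^3\log^2\Delta .
\end{equation}

\emph{Step 1: conditioning.} Let $S$ be the set of centers of the nodes in $B_1(j)$. Let $\mathcal F$ record the center of each node in $B_1(j)$, together with the clocks and coins of $S$. Then $E_j\in\mathcal F$. For $u\notin S$, let $\theta_u$ be the last time at which a node of $B_1(u)\cap B_1(j)$ is claimed, or $0$ if this set is empty. The record constrains such a $u$ only through $T_u>\theta_u$. Hence, given $\mathcal F$, the clocks and coins outside $S$ are independent, the coins keep their law, and $T_u-\theta_u\sim\mathrm{Exp}(1)$. For $u\in S$ set $\theta_u=1$. We claim that
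\begin{equation}\label{eq:size}
\E\bigl[|S|\bigm|E_j\bigr]\le\frac{\log(\Delta^2/p)}{\log(1/p)},\qquad
\E\Bigl[\sum_u\theta_u\Bigm|E_j\Bigr]\le2\,\E\bigl[|S|\bigm|E_j\bigr].
\end{equation}
Given all clocks, $E_j$ has probability $p^{|S|}$. So $\E[p^{-|S|}\mid E_j]=1/\pi_j\le\Delta^2/p$, and Jensen's inequality gives the first bound.

For the second bound, the claiming process of $B_1(j)$ makes $|S|$ jumps and satisfies $\sum_{u\notin S}\theta_u\le\int_0^\infty|B_1(R_t)|\,dt$. Given the sequence of states visited, each holding interval contributes $1$ to this integral in expectation. Conditioning also on $E_j$ changes nothing, because $p^{|S|}$ depends only on that sequence. This proves \eqref{eq:size}.

\emph{Step 2: exposed balls are claimed early.} Fix $k$. For each $u\in B_2(k)$ choose a node $v(u)\in B_1(u)\cap B_1(k)$. No node is chosen more than $\Delta$ times. Let $L=12(\log\Delta)/q$ and $t_k=L/b_k$. Let $A_k$ be the event that $v(u)$ is claimed by time $t_k$ for at least half of the nodes $u\in B_2(k)$.

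If $A_k$ fails, the claiming process of $B_1(k)$ has $|B_1(R_t)|\ge b_k/2$ for all $t\le t_k$. While this inequality holds, jumps with a control coin occur at rate at least $qb_k/2$, and any such jump rules out $E_k$. Hence
\begin{equation}\label{eq:late}
\PP[E_k\setminus A_k]\le e^{-qL/2}=\Delta^{-6}.
\end{equation}
Let $U=B_1(S)$. Given $\mathcal F$, a node outside $U$ is claimed by time $t_k$ with probability at most $\Delta t_k$. Markov's inequality gives
\begin{equation}\label{eq:early}
\PP[A_k\mid\mathcal F]\le\frac{2\Delta}{b_k}\bigl(|B_1(k)\cap U|+L\bigr).
\end{equation}

\emph{Step 3: summing over $k$.} Let $\phi_k=\min\{1,\sum_{u\in B_2(k)}\theta_u\}$. Suppose that $B_2(k)$ misses $S$. Given $\mathcal F$, the variables in $B_2(k)$ then have their original law conditioned on an event of probability $\exp(-\sum_{u\in B_2(k)}\theta_u)\ge1-\phi_k$. Thus $\pi_k\ge(1-\phi_k)\PP[E_k\cap A_k\mid\mathcal F]$. This is trivially true when $B_2(k)$ meets $S$, since then $\phi_k=1$. With \eqref{eq:prob} and \eqref{eq:early}, we obtain
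\[
\frac{(\PP[E_k\cap A_k\mid\mathcal F]-\pi_k)_+}{\pi_k}
\le\frac{\phi_k\,\PP[A_k\mid\mathcal F]}{\pi_k}
\le\frac{2\Delta}{p}\bigl(|B_1(k)\cap U|+L\phi_k\bigr).
\]
Double counting gives $\sum_k|B_1(k)\cap U|\le\Delta|U|\le\Delta^2|S|$ and $\sum_k\phi_k\le\Delta^2\sum_u\theta_u$. Now average over $\mathcal F$ given $E_j$, and use \eqref{eq:size} and \eqref{eq:late}. The left side of \eqref{eq:row} is at most
\[
\frac{2\Delta^3}{p}(1+2L)\frac{\log(\Delta^2/p)}{\log(1/p)}+\sum_{k\in B_4(j)}\frac{\Delta^{-6}}{\pi_j\pi_k}.
\]
The last sum has at most $\Delta^4$ terms, each at most $\Delta^{-2}/p^2$. This proves \eqref{eq:row}.
\end{proof}

\begin{proof}[Proof of (c)]
Set
\[
m=\lfloor d/2\rfloor,\qquad g=\bigl\lfloor\min\{\kappa,\sqrt m\}/4\bigr\rfloor,\qquad r=\bigl\lceil2\log m/\log(1/p)\bigr\rceil .
\]
By taking $\kappa_p$ large, we may assume that $m$ is large, that $g\ge2$, and that $e^{-2r/g}\ge m^{-1/4}$.

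\emph{The graph.} Join a hub $h$ to an independent set $W$ of $m$ nodes. Add $g$ disjoint cliques of size $m$, with union $K$. Join each pair in $K\times W$ independently with probability $1/g$, and let $Q_k=B_1(k)\cap W$ for $k\in K$. With positive probability, all of the following hold:
\begin{enumerate}
\item[(i)] each node of $W$ has between $m/2$ and $2m-1$ neighbors in $K$;
\item[(ii)] any $g$ nodes of $W$ have at least $gm/2$ distinct neighbors in $K$;
\item[(iii)] $|Q_k\setminus B_1(J)|\ge g$ for each $k\in K$ and each set $J$ of at most $r$ nodes other than $k$ and $h$.
\end{enumerate}
Each follows from the Chernoff bound and a union bound. In (i) the count is binomial with mean $m$. In (ii) it is binomial with mean at least $(1-1/e)gm$, and there are at most $m^g$ sets. In (iii) it is binomial with mean $\mu\ge\frac{m}{2g}(1-1/g)^r$. If $g\ge r$ then $\mu\ge m/(8g)$, and if $g<r$ then $\mu\ge m^{3/4}/(2r)$. Either way $\mu\ge\sqrt m/2\ge2g$. So each of the $e^{O(\log^2m)}$ choices of $(k,J)$ fails with probability at most $e^{-\sqrt m/16}$.

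Fix such a graph. It has $N=gm+m+1\le2gm$ nodes, and its degrees lie in $[m/2,2m]$. Its maximum degree is thus at most $d$, and the growth condition holds because $N\le4g|B_1(i)|\le\kappa|B_1(i)|$.

\emph{Exposure is rare.} Fix $k\in K$ and follow the claiming process of $Q_k$. The event $E_k$ requires every jump to have coin $1$. Suppose that at most $r$ jumps have occurred, none caused by $k$ or $h$. By (iii) and (ii), the process has not ended and $|B_1(R_t)|\ge gm/2$. The next jump is then caused by $k$ or $h$ with probability at most $4/(gm)$. Splitting on the first such jump gives
\[
\pi_k\le\frac4{gm}\sum_{\ell\ge0}p^\ell+p^r\le\frac5{qgm}.
\]

\emph{Exposures occur together.} Let $A$ be the event that $h$ rings first among all $N$ nodes and $\sigma_h=1$. It has probability $p/N$, and on $A$ all of $W$ is treated. Let $P$ be one of the cliques. Given $A$, with probability $p/2$ the first node of $P\cup W$ to ring lies in $P$ and has coin $1$. Since $P\subseteq B_1(k)\subseteq P\cup W$ for $k\in P$, every node of $P$ is then exposed to treatment. So $F=\sum_i\mathbb I[E_i]/\pi_i$, which has mean $N$, satisfies
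\[
\E[F\mid A]\ge gm\cdot\frac p2\cdot\frac{qgm}{5}\ge\frac{pqN^2}{40},
\qquad
\Var[F]\ge\frac pN\Bigl(\frac{pqN^2}{40}-N\Bigr)^2\ge c_p'N^3 .
\]

Finally, note that $N\le\kappa d\le n$. Take $\lfloor n/N\rfloor$ disjoint copies of the graph, leave the other nodes isolated, and let $Y_i(\bz)=z_i$. Different components contribute independently, so $\Var[\tHT]\ge c_p'N^2/(2n)$. Since $N\ge gm$, and $gm$ is at least a constant multiple of $d\min\{\kappa,\sqrt d\}$, the claim follows.
\end{proof}

\end{document}
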